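# A Poisson proof that every max-stable distribution is a mixture model

Claude

*Autonomous unpublished manuscript*

**Abstract.** An extreme event often involves only some of the variables under study. The mixture model of Mourahib, Kiriliouk and Segers describes this by a weighted maximum of independent max-stable factors, each acting on its own group of variables. Their main theorem says that every max-stable distribution with unit-Fréchet margins is such a mixture, with no group used twice.

We prove the theorem by sorting the points of one Poisson process according to their zero coordinates. Each class of points yields a factor, and the model equation holds point by point, so the distribution of a mixture never has to be computed. We also show that the representation is unique and give a short proof of the known characterizations of extreme directions.

## 1 Introduction

A flood may reach only part of a river network, and a crash only part of a market. A group of variables that can be extreme while the rest remain moderate is called an *extreme direction*. Models with several such groups include the asymmetric logistic model of Tawn [12], which Stephenson [11] expressed as a maximum of independent random vectors.

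Mourahib, Kiriliouk and Segers [7] introduced a general *mixture model* of this form. Their main theorem [7, Theorem 4.8] states that it produces every standardized multivariate extreme-value (mev) distribution, and hence every standardized multivariate generalized Pareto (mgp) distribution. The model has since been used for estimation [8] and for graphical modeling [6]. The only earlier proof of the theorem known to us is the original one.

That proof restricts the exponent measure to the faces of the orthant, then projects and rescales each piece. It introduces the factors through their distribution functions, finds the law of their mixture from a separate theorem [7, Theorem 4.4], and undoes the transformations to recover the initial measure.

We keep the same faces and coefficients, which are forced by the statement, but construct all factors from one Poisson process. This has two effects. First, the factors exist and are independent by construction. Second, the separate theorem and the closing computation are replaced by the fact that a maximum of group maxima is the overall maximum.

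The tools are classical. The Poisson representation of max-stable laws is found in de Haan [2] and Resnick [9, Chapter 5]. Splitting a max-stable process into independent parts along cones was used by Wang and Stoev [13] and, in Poisson form, by Dombry and Kabluchko [1, Lemma 16]. Our contribution is to apply that idea to the mixture model. We do not invoke their decomposition theorems, nor any result of [7].

Sections 2 and 3 present the background and the notion of extreme direction. Section 4 states the main theorem, Theorem 4.2, and its converse, and Section 5 concludes. The appendices contain the proofs. The proof of Theorem 4.2, in Appendix B, uses only the definitions and equations (2.1)–(2.4).

## 2 Background

**Notation.** Put $D=\{1,\dots,d\}$ and $\mathbb E=[0,\infty)^d\setminus\{\mathbf 0\}$. Operations on vectors act coordinate by coordinate, and $\mathbf y\nleq\mathbf x$ means that $y_j>x_j$ for some $j$. An empty supremum is zero. A *cone* is a Borel set $C\subseteq\mathbb E$ with $tC=C$ for all $t>0$.

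### 2.1 Multivariate extreme-value distributions

A distribution function (cdf) $G$ with unit-Fréchet margins, $G_j(x)=e^{-1/x}$ for $x>0$, is an mev distribution if $G^n(n\mathbf x)=G(\mathbf x)$ for all $\mathbf x$ and all integers $n\ge1$. Its *exponent measure* [3; 9, Section 5.4] is the unique Borel measure $\mu$ on $\mathbb E$ with

$$G(\mathbf x)=\exp\big(-\mu\{\mathbf y:\mathbf y\nleq\mathbf x\}\big),\qquad \mathbf x\in(0,\infty]^d. \tag{2.1}$$

This measure satisfies $\mu\{y_j>1\}=1$, is finite on sets bounded away from the origin, and is *homogeneous*: $\mu(tB)=\mu(B)/t$ for $t>0$. The stable tail dependence function (stdf) is $\ell(\mathbf x)=-\ln G(\mathbf 1/\mathbf x)$.

If $C$ is a cone and $g$ is a coordinate function or a norm, homogeneity gives

$$\mu\{\mathbf y\in C:g(\mathbf y)>t\}=\mu\{\mathbf y\in C:g(\mathbf y)>1\}/t,\qquad t>0. \tag{2.2}$$

Letting $t\downarrow0$, we obtain

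$$\mu\{\mathbf y\in C:g(\mathbf y)>1\}>0\iff\mu\{\mathbf y\in C:g(\mathbf y)>0\}>0. \tag{2.3}$$

### 2.2 Poisson processes

Like any $\sigma$-finite measure, $\mu$ is the intensity of a Poisson process $\Pi$. A Borel set $B$ contains no point of $\Pi$ with probability $e^{-\mu(B)}$, and the restrictions of $\Pi$ to disjoint Borel sets are independent [5, Chapters 3 and 5].

A supremum is at most $\mathbf x$ exactly when no term violates that bound. Hence, for Borel $C\subseteq\mathbb E$ and measurable $f:C\to\mathbb E$,

$$\mathsf P\Big[\sup_{\mathbf y\in\Pi\cap C}f(\mathbf y)\le\mathbf x\Big]=\exp\big(-\mu\{\mathbf y\in C:f(\mathbf y)\nleq\mathbf x\}\big),\qquad \mathbf x\in(0,\infty]^d. \tag{2.4}$$

In particular, $\sup_{\mathbf y\in\Pi}\mathbf y$ has cdf $G$.

### 2.3 Multivariate generalized Pareto distributions

As in [7], mgp distributions are taken in standardized form. The mgp distribution *associated with* $G$, or with a random vector having cdf $G$, is the law of the vector $\mathbf Y$ in $[-\infty,\infty)^d$ given by

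$$\mathsf P[e^{\mathbf Y}\in B]=\mu\{\mathbf y\in B:\max(\mathbf y)>1\}/\ell(\mathbf 1).$$

Three related vectors in $[-\infty,\infty)^d$ appear in Section 3:

- The *spectral vector* is $\mathbf S=\mathbf Y-\max(\mathbf Y)$.
- A *$\mathbf T$-generator* has $\max(\mathbf T)>-\infty$ almost surely, and $\mathbf T-\max(\mathbf T)$ has the law of $\mathbf S$.
- A *$\mathbf U$-generator* satisfies $\ell(\mathbf x)=c\,\mathsf E[\max(\mathbf x e^{\mathbf U})]$ for all $\mathbf x\ge\mathbf 0$, with $c=1/\mathsf E[e^{U_1}]\in(0,\infty)$.

## 3 Extreme directions

As $J$ ranges over the non-empty subsets of $D$, the cones

$$\mathbb E_J=\{\mathbf y\in\mathbb E:y_j>0\text{ iff }j\in J\}$$

partition $\mathbb E$. Note that $\mathbb E_D=(0,\infty)^d$.

**Definition 3.1** ([7, 10]). The *extreme directions* of $G$ are the sets $J$ for which $\mu(\mathbb E_J)>0$.

Only this definition is needed for the main theorem. For completeness, we also reprove the equivalent descriptions in [7, Theorem 3.6].

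Fix a norm. The mass that the angular measure assigns to the face $J$ of the unit sphere is $\phi_J=\mu\{\mathbf y\in\mathbb E_J:\|\mathbf y\|>1\}$. For $\epsilon>0$, the thickened rectangle and the thickened cone are

$$\begin{aligned}
\mathbb R_J^\epsilon&=\{\mathbf y\in\mathbb E:\|\mathbf y\|>1;\ y_j>\epsilon\text{ iff }j\in J\},\\
\mathbb C_J^\epsilon&=\{\mathbf y\in\mathbb E:\|\mathbf y\|>1;\ y_j>\epsilon\|\mathbf y\|\text{ iff }j\in J\}.
\end{aligned}$$

Let $\mathbf X$ be a random vector in $[0,\infty)^d$ such that $n\,\mathsf P[\mathbf X\in nB]\to\mu(B)$ for each Borel set $B\subseteq\mathbb E$ that is bounded away from the origin and has $\mu$-null boundary in $\mathbb E$.

**Theorem 3.2.** *A non-empty set $J\subseteq D$ is an extreme direction if and only if any one of the following holds:*

1. $\phi_J>0$;
2. $\lim_{\epsilon\downarrow0}\lim_{n\to\infty}n\,\mathsf P[\mathbf X\in n\mathbb R_J^\epsilon]>0$;
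3. $\lim_{\epsilon\downarrow0}\limsup_{n\to\infty}n\,\mathsf P[\mathbf X\in n\mathbb C_J^\epsilon]>0$;
4. $\mathsf P[e^{\mathbf V}\in\mathbb E_J]>0$, *where $\mathbf V$ is any one of $\mathbf Y,\mathbf S,\mathbf T,\mathbf U$.*

## 4 The mixture representation

**Definition 4.1** ([7, Definition 4.1]). A *mixture model* is a random vector $\mathbf M$ with coordinates

$$M_j=\max_{1\le k\le r}a_{jk}Z_j^{(k)},\qquad j\in D,$$

subject to two conditions:

- The matrix $A=(a_{jk})\in[0,1]^{d\times r}$ has rows summing to one and no zero column.
- The *factors* $\mathbf Z^{(1)},\dots,\mathbf Z^{(r)}$ are independent $d$-variate mev vectors with unit-Fréchet margins, each having $D$ as its only extreme direction.

The *signature* of the $k$-th column $\mathbf a_k$ of $A$ is the set $\{j\in D:a_{jk}>0\}$.

**Theorem 4.2** ([7, Theorem 4.8]). *Let $G$ be an mev distribution with unit-Fréchet margins. There is a mixture model with cdf $G$ whose signatures are the extreme directions of $G$, each occurring exactly once. Consequently, every mgp distribution is associated with a mixture model with distinct signatures.*

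**Example 4.3.** For $d=2$, a point of $\Pi$ lies in the open quadrant or on one of the two axes. If all three classes occur, their suprema can be written as $(aZ_1,bZ_2)$, $((1-a)F_1,0)$ and $(0,(1-b)F_2)$, where $a,b\in(0,1)$ and all four variables are unit-Fréchet. The overall supremum is

$$\big(\max\{aZ_1,(1-a)F_1\},\ \max\{bZ_2,(1-b)F_2\}\big).$$

When $(Z_1,Z_2)$ is logistic, this is the asymmetric logistic model.

The next result gives the converse, due to [7, Theorem 4.4 and Proposition 4.5], and adds uniqueness. It is not used in the proof of Theorem 4.2.

**Proposition 4.4.** *Let $\mathbf M$ be a mixture model with signatures $J_1,\dots,J_r$, and let $\ell^{(k)}$ be the stdf of $\mathbf Z^{(k)}$. Then $\mathbf M$ is mev with unit-Fréchet margins and stdf $\ell(\mathbf x)=\sum_k\ell^{(k)}(\mathbf a_k\mathbf x)$, and its extreme directions are its signatures. If the signatures are distinct, the law of $\mathbf M$ determines the columns $\mathbf a_k$ and the laws of $(Z_j^{(k)})_{j\in J_k}$, up to their order.*

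Together, Theorem 4.2 and Proposition 4.4 show that any mixture model can be rewritten with distinct signatures without increasing the number of factors, which is [7, Corollary 4.9].

## 5 Conclusion

Each extreme direction corresponds to one class of Poisson points. The supremum of that class is a column of the coefficient matrix times a factor, and the supremum over all classes is the max-stable vector itself. The mixture representation is therefore an almost sure identity. Its coefficients are identifiable when the signatures are distinct, with no parametric assumption on the factors.

## Appendix A. Proof for Section 3

*Proof of Theorem 3.2.* Apply (2.3) to $C=\mathbb E_J$. With $g=\|\cdot\|$ it gives condition 1, and with the maximum norm it gives condition 4 for $\mathbf Y$. Subtracting a finite maximum does not change which coordinates equal $-\infty$, so the conditions for $\mathbf Y$, $\mathbf S$ and $\mathbf T$ are equivalent.

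For $\mathbf U$, consider the measure on $\mathbb E$ defined by

$$B\mapsto c\int_0^\infty\mathsf P[e^{\mathbf U}/t\in B]\,\mathrm dt.$$

It gives $\{\mathbf y\nleq\mathbf x\}$ the mass $c\,\mathsf E[\max(e^{\mathbf U}/\mathbf x)]=-\ln G(\mathbf x)$, so it equals $\mu$ by uniqueness in (2.1). For the cone $B=\mathbb E_J$, the integrand is the constant $\mathsf P[e^{\mathbf U}\in\mathbb E_J]$. This settles condition 4.

Conditions 2 and 3 are treated together. Put $h=1$ or $h=\|\cdot\|$, respectively, and

$$B_\epsilon=\{\mathbf y\in\mathbb E:\|\mathbf y\|>1;\ y_j>\epsilon h(\mathbf y)\text{ iff }j\in J\},\qquad\epsilon\ge0,$$

so that $\mu(B_0)=\phi_J$. With interior and closure taken in $\mathbb E$, the portmanteau theorem [4] gives

$$\mu(B_\epsilon^\circ)\le\liminf_n n\,\mathsf P[\mathbf X\in nB_\epsilon]\le\limsup_n n\,\mathsf P[\mathbf X\in nB_\epsilon]\le\mu(\overline{B_\epsilon}).$$

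The right side of (2.2) is finite and continuous in $t$, so the level sets $\{\|\mathbf y\|=t\}$ and $\{y_j=t\}$ are $\mu$-null for $t>0$. Finitely many of them cover the boundary of $\mathbb R_J^\epsilon$. Hence the inner limit in condition 2 exists.

Fix $\mathbf y\in\mathbb E$ with $\|\mathbf y\|\ne1$. For all small $\epsilon>0$, the difference $y_j-\epsilon h(\mathbf y)$ is positive if $y_j>0$ and negative if $y_j=0$. These strict inequalities persist near $\mathbf y$, so the indicators of $B_\epsilon^\circ$, $\overline{B_\epsilon}$ and $B_0$ agree at $\mathbf y$. By dominated convergence on $\{\|\mathbf y\|\ge1\}$, both outer terms in the display tend to $\phi_J$. The limits in conditions 2 and 3 thus equal $\phi_J$. ∎

## Appendix B. Proofs for Section 4

*Proof of Theorem 4.2.* List the extreme directions of $G$ as $J_1,\dots,J_r$ and put $C_k=\mathbb E_{J_k}$. These cones are disjoint and carry all the mass of $\mu$. Almost surely, they therefore contain all points of the Poisson process $\Pi$.

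*Coefficients.* Set

$$a_{jk}=\mu\{\mathbf y\in C_k:y_j>1\}.$$

Row $j$ sums to $\mu\{y_j>1\}=1$. By (2.3), $a_{jk}>0$ if and only if $j\in J_k$. So column $k$ is non-zero and has signature $J_k$.

*Factors.* Define $f^{(k)}:C_k\to(0,\infty)^d$ by $f_j^{(k)}(\mathbf y)=y_j/a_{jk}$ for $j\in J_k$, and let every other coordinate repeat the one with index $\min J_k$. Put

$$\mathbf Z^{(k)}=\sup_{\mathbf y\in\Pi\cap C_k}f^{(k)}(\mathbf y).$$

These vectors are independent because the cones are disjoint. By (2.4), the cdf of $\mathbf Z^{(k)}$ has the form (2.1) with the measure

$$\nu_k(B)=\mu\{\mathbf y\in C_k:f^{(k)}(\mathbf y)\in B\}.$$

By (2.2), $\nu_k\{z_j>t\}=1/t$, so the margins are unit-Fréchet. Since $f^{(k)}(t\mathbf y)=tf^{(k)}(\mathbf y)$, the measure $\nu_k$ is homogeneous, so $\mathbf Z^{(k)}$ is mev. Since $\nu_k$ is carried by $(0,\infty)^d$, the only extreme direction is $D$.

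*The identity.* On $C_k$ we have $a_{jk}f_j^{(k)}(\mathbf y)=y_j$ for every $j\in D$, both sides being zero when $j\notin J_k$. Hence, almost surely,

$$\max_k a_{jk}Z_j^{(k)}=\max_k\sup_{\mathbf y\in\Pi\cap C_k}y_j=\sup_{\mathbf y\in\Pi}y_j,\qquad j\in D.$$

The vector on the right has cdf $G$ by (2.4). Finally, every mgp distribution is associated with some $G$, and thus with the mixture model just constructed. ∎

*Proof of Proposition 4.4.* Let $\nu_k$ be the exponent measure of $\mathbf Z^{(k)}$, which is carried by $(0,\infty)^d$. Its image $\mu_k$ under $\mathbf z\mapsto\mathbf a_k\mathbf z$ is non-zero, homogeneous and carried by $\mathbb E_{J_k}$, and $\mu_k\{y_j>1\}=a_{jk}$. Formula (2.1) for $\mathbf Z^{(k)}$ at the point $\mathbf x/\mathbf a_k$, with $x_j/0=\infty$, reads

$$\mathsf P[\mathbf a_k\mathbf Z^{(k)}\le\mathbf x]=\exp\big(-\mu_k\{\mathbf y\nleq\mathbf x\}\big)=\exp\big(-\ell^{(k)}(\mathbf a_k/\mathbf x)\big),\qquad\mathbf x\in(0,\infty]^d.$$

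By independence, the cdf of $\mathbf M$ is the product of these expressions. So $\mathbf M$ is mev with unit-Fréchet margins, the stated stdf and exponent measure $\mu=\sum_k\mu_k$. This measure charges $\mathbb E_J$ exactly when $J$ is a signature.

If the signatures are distinct, $\mu_k$ is the restriction of $\mu$ to $\mathbb E_{J_k}$. The law of $\mathbf M$ then determines $a_{jk}=\mu_k\{y_j>1\}$ and the law of $\mathbf a_k\mathbf Z^{(k)}$, and therefore the law of $(Z_j^{(k)})_{j\in J_k}$. ∎
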